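# Wyner–Ziv and Berger–Tung by Patching an Optimal Code

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the achievability of the Wyner–Ziv rate and of the Berger–Tung region without constructing a codebook. We take an optimal code and overwrite its encoder on one set and its decoder on another. This patch cannot improve the code, which gives an inequality. Integrating that inequality over the level sets of two conditional densities gives a one-shot coding bound. One application of the bound yields the Wyner–Ziv theorem, and two yield the Berger–Tung corner points. The proof holds for general alphabets and uses no random coding, binning, or covering, packing, Markov or matching lemma. It also shows that every code that no single patch improves satisfies the one-shot bound.

## 1. The theorems

Alphabets are standard Borel spaces, such as finite sets or $\mathbb R^k$. All sets and functions are measurable, and logarithms are base 2. We write $[L]=\{1,\dots,L\}$, and $V-X-B$ denotes a Markov chain.

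As in Song, Cuff and Poor [1], distortion measures take values in $[0,d_{\max}]$ with $d_{\max}<\infty$, and
$$d(x^n,y^n)=\frac1n\sum_{i=1}^n d(x_i,y_i).$$
Sources are i.i.d., and single-letter functions act on sequences coordinatewise. An encoder has *rate $R$* if it takes at most $2^{nR}$ values.

**Theorem 1 (Wyner–Ziv).** *Suppose that $V-X-B$, that $\mathbb E\,d(X,\phi(V,B))\le D$, and that*
$$R>I(X;V\mid B).$$
*Then there are rate-$R$ encoders $f_n$ and reconstructions $Y^n$, computed from $f_n(X^n)$ and $B^n$, such that $\limsup_n\mathbb E\,d(X^n,Y^n)\le D$.*

**Theorem 2 (Berger–Tung).** *Let $(X_1,X_2,U_1,U_2)\sim P_{X_1X_2}P_{U_1|X_1}P_{U_2|X_2}$. Suppose that $\mathbb E\,d_k(X_k,\phi_k(U_1,U_2))\le D_k$ for $k=1,2$, and that*
$$R_1>I(X_1;U_1\mid U_2),\quad R_2>I(X_2;U_2\mid U_1),\quad R_1+R_2>I(X_1,X_2;U_1,U_2).\tag{1}$$
*Then there are separate encoders for $X_1^n$ and $X_2^n$, of rates $R_1$ and $R_2$, and reconstructions $Y_1^n,Y_2^n$, computed from the two messages, such that $\limsup_n\mathbb E\,d_k(X_k^n,Y_k^n)\le D_k$ for $k=1,2$.*

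These are the two results of [1], which proves the first and outlines a proof of the second. We prove both in full, with deterministic encoders and decoders. The Wyner–Ziv converse is only quoted in [1] and is not our subject.

## 2. Previous proofs and what is new

### Previous proofs

Theorem 1 is due to Wyner and Ziv [2], and to Wyner [3] for general sources. Theorem 2 is due to Berger [4] and Tung [5]. The textbook proofs [6] combine covering, binning, packing and, for Theorem 2, the Markov lemma.

Song, Cuff and Poor [1] use a likelihood encoder, which they analyse with the soft-covering lemma and the channel coding theorem. Verdú [7] and Watanabe, Kuzuoka and Tan [8] give one-shot bounds. Yassaee, Aref and Gohari [9] give short one-shot proofs by applying Jensen's inequality to stochastic encoders and decoders over a random codebook.

The simplest previous proof we know is that of Li and Anantharam [10]. They derive Theorem 1 in a few lines from their Poisson matching lemma, which is proved in an appendix. A generalisation of that lemma gives a one-shot form of Theorem 2.

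### What is new

The contribution is the proof of Lemma 3 below, which contains the whole coding argument.

In the proofs above, the encoder selects a word from a random codebook. One must show that this word has the right joint behaviour with the sources. One must also show that the decoder finds the same word, even though the selection depends on the whole codebook. Our proof has no selected word, so neither task arises.

| Task | Likelihood encoder [1] | Poisson matching [10] | This paper |
|---|---|---|---|
| Obtain a code | Random codebook with a virtual message, later fixed | Poisson process, later fixed | Take a best or nearly best code |
| Find the law of the selected word | Soft-covering lemma | Poisson mapping theorem | Not needed |
| Show that the decoder finds that word | Channel coding theorem and two auxiliary laws | Matching lemma and its conditional form | Not needed |

On finite alphabets the Poisson process reduces to a family of exponential variables, but these three tasks remain. We replace them with one pigeonhole choice, one union bound and one integral.

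The proof also gives a conclusion that averaging over codebooks does not: every locally optimal code meets the bound (Corollary 5).

We do not claim a better numerical bound. For Wyner–Ziv coding, inequality (2) follows from the one-shot bound in [10]. Also, [9] and [10] reach the whole Berger–Tung region without time sharing, whereas we use time sharing as [1] does.

### Ideas borrowed

Arguing from a code that cannot be improved is in the spirit of Feinstein's maximal codes [11], which Csiszár and Körner [12] also use as building blocks for source codes. Here the extremal object is the entire source code.

The level sets we use are those of Kleinberg–Tardos rounding [13], with the receiver's density scaled up as in Braverman and Rao [14]. Summing the inequalities satisfied by a local optimum is standard in the analysis of local search. See [15] and, for moves derived from rounding schemes, [16].

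Working with arbitrary events of high probability, as in Corollary 4, goes back to Wyner [17]. Treating one auxiliary variable as side information at a Berger–Tung corner follows [1].

## 3. The patching lemma

Let $Z$ be a random variable, and let $X$ and $B$ be functions of $Z$. The encoder sees $X$ and the decoder sees $B$. Fix a set $G\subseteq\mathcal Z\times\mathcal V$ of good pairs.

A *code with $L$ messages* is a pair of maps
$$f:\mathcal X\to[L],\qquad g:[L]\times\mathcal B\to\mathcal V.$$
It *succeeds* if $\big(Z,\,g(f(X),B)\big)\in G$. Let $s^*$ be the supremum of the success probability over all such codes.

**Lemma 3.** *Let $p(v|x)$ and $q(v|b)$ be conditional probability densities with respect to a probability measure $\mu$ on $\mathcal V$. Given $Z$, let $V$ have density $p(\cdot|X)$. Then for every $K>0$,*
$$s^*\ \ge\ \mathbb P\big[(Z,V)\in G,\ \ p(V|X)\le K\,q(V|B)\big]-\frac KL.\tag{2}$$

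*Proof.* Take a code $(f,g)$, let $A$ be the event that it succeeds, and put $\eta=s^*-\mathbb P[A]$. (For finite alphabets, take an optimal code, so that $\eta=0$.)

**Step 1: patch.** Fix $v\in\mathcal V$ and sets $S\subseteq\mathcal X$, $T\subseteq\mathcal B$. By the pigeonhole principle, some message $m$ satisfies
$$\mathbb P[f(X)=m,\ B\in T]\le \mathbb P[B\in T]/L.$$
Form a new code by resetting $f$ to $m$ on $S$, and $g$ to $v$ on $\{m\}\times T$. With $f$ still denoting the old encoder, we have two facts:

- If $X\in S$ and $B\in T$, the new code outputs $v$.
- If $X\notin S$, the output is unchanged unless $f(X)=m$ and $B\in T$.

The new code therefore succeeds with probability at least
$$\mathbb P[X\in S,\ B\in T,\ (Z,v)\in G]+\mathbb P[A,\ X\notin S]-\frac{\mathbb P[B\in T]}L.$$
This cannot exceed $s^*=\mathbb P[A]+\eta$. Hence, for all $v,S,T$,
$$\mathbb P[X\in S,\ B\in T,\ (Z,v)\in G]\ \le\ \mathbb P[A,\ X\in S]+\frac{\mathbb P[B\in T]}L+\eta.\tag{3}$$

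**Step 2: integrate.** In (3), take
$$S=\{x:p(v|x)>t\},\qquad T=\{b:Kq(v|b)>t\}.$$
Fix $\tau>0$ and integrate against $dt\,\mu(dv)$ over $0<t<\tau$ and $v\in\mathcal V$. We have $\int_0^\tau\mathbf 1\{a>t\}\,dt=\min\{a,\tau\}$ for $a\ge0$, and both densities integrate to 1. So Tonelli's theorem gives
$$\mathbb E\int\mathbf 1_G(Z,v)\,\min\{p(v|X),\,Kq(v|B),\,\tau\}\,\mu(dv)\ \le\ \mathbb P[A]+\frac KL+\eta\tau.$$
The left side does not depend on the code. Choose codes with $\eta\to0$, and then let $\tau\to\infty$. By monotone convergence,
$$\mathbb E\int\mathbf 1_G(Z,v)\,\min\{p(v|X),\,Kq(v|B)\}\,\mu(dv)\ \le\ s^*+\frac KL.$$
Restrict the integral to those $v$ with $p(v|X)\le Kq(v|B)$. There the minimum equals $p(v|X)$, so the left side becomes the probability in (2). ∎

The message $m$ does not appear in (3), so it need not be chosen measurably in $(v,t)$.

## 4. Proofs of the theorems

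The law of large numbers turns Lemma 3 into a replacement rule. Given any event of high probability, we can replace $V^n$ by a decoder's output and keep the probability high.

**Corollary 4.** *Let $X$ and $B$ be functions of $Z$. Suppose that $V-X-Z$, that $I(X;V)<\infty$, and that $R>I(X;V\mid B)$. Let $(Z^n,V^n)$ consist of i.i.d. copies of $(Z,V)$, and let $G_n$ be any sets with*
$$\mathbb P[(Z^n,V^n)\in G_n]\to1.$$
*Then there are rate-$R$ codes $(f_n,g_n)$ with*
$$\mathbb P\big[\big(Z^n,\ g_n(f_n(X^n),B^n)\big)\in G_n\big]\to1.$$

*Proof.* Since $I(B;V)\le I(X;V)<\infty$, the conditional laws of $V$ given $X$ and given $B$ have densities $p(v|x)$ and $q(v|b)$ with respect to $\mu=P_V$. Moreover,
$$\mathbb E\log\frac{p(V|X)}{q(V|B)}=I(X;V)-I(B;V)=I(X;V\mid B).$$
Choose $R'$ with $I(X;V\mid B)<R'<R$. By the weak law of large numbers,
$$\mathbb P\Big[\prod_{i=1}^n p(V_i|X_i)\le 2^{nR'}\prod_{i=1}^n q(V_i|B_i)\Big]\to1.$$
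Apply Lemma 3 to these product densities, with $G=G_n$, $K=2^{nR'}$ and $L=\lfloor2^{nR}\rfloor$. The right side of (2) tends to 1. ∎

### Proof of Theorem 1

Assume that $I(X;V)<\infty$. This is automatic when $X$ or $V$ has a finite alphabet. The proof in [1] also needs it, because its codebook has a rate above $I(X;V)$. The appendix removes the assumption.

Take $Z=(X,B)$, and let $G_n$ be the set on which
$$d\big(x^n,\phi(v^n,b^n)\big)\le D+n^{-1/3}.$$
By Chebyshev's inequality, $\mathbb P[(Z^n,V^n)\in G_n]\to1$. Take the codes from Corollary 4 and put
$$Y^n=\phi\big(g_n(f_n(X^n),B^n),\,B^n\big).$$
Then $d(X^n,Y^n)\le D+n^{-1/3}$ with probability tending to 1. Since $d\le d_{\max}$, it follows that $\mathbb E\,d(X^n,Y^n)\le D+o(1)$. ∎

### Proof of Theorem 2

Write $a_1,a_2,\sigma$ for the three right-hand sides in (1). They are finite because the rates are. The chain rule and the factorisation of the joint law give
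$$\sigma=I(X_1;U_1)+a_2=a_1+I(X_2;U_2).$$
In particular, both $I(X_k;U_k)$ are finite.

We first treat rates above the corner $(\sigma-a_2,\,a_2)$, that is,
$$R_1>I(X_1;U_1),\qquad R_2>I(X_2;U_2\mid U_1).$$
Let $G_n$ be the set of $(x_1^n,x_2^n,u_1^n,u_2^n)$ on which
$$d_k\big(x_k^n,\phi_k(u_1^n,u_2^n)\big)\le D_k+n^{-1/3},\qquad k=1,2.$$
Its probability tends to 1 by Chebyshev's inequality. We suppress the index $n$ on codes.

**Replace $U_2^n$.** Apply Corollary 4 to $G_n$ with
$$Z=(X_1,X_2,U_1),\quad X=X_2,\quad B=U_1,\quad V=U_2.$$
The factorisation gives the required Markov chain. We obtain rate-$R_2$ codes $(f_2,g_2)$ such that the sets
$$G_n'=\Big\{(x_1^n,x_2^n,u_1^n):\ \big(x_1^n,\,x_2^n,\,u_1^n,\,g_2(f_2(x_2^n),u_1^n)\big)\in G_n\Big\}$$
satisfy $\mathbb P[(X_1^n,X_2^n,U_1^n)\in G_n']\to1$.

**Replace $U_1^n$.** Apply Corollary 4 to $G_n'$ with
$$Z=(X_1,X_2),\quad X=X_1,\quad B\text{ constant},\quad V=U_1.$$
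Again the factorisation gives the Markov chain. We obtain rate-$R_1$ codes $(f_1,g_1)$ with
$$\mathbb P\big[\big(X_1^n,\,X_2^n,\,g_1(f_1(X_1^n))\big)\in G_n'\big]\to1.$$

**Decode.** From the messages $M_k=f_k(X_k^n)$, compute
$$\hat U_1^n=g_1(M_1),\qquad \hat U_2^n=g_2(M_2,\hat U_1^n),\qquad Y_k^n=\phi_k(\hat U_1^n,\hat U_2^n).$$
By the definition of $G_n'$, the tuple $(X_1^n,X_2^n,\hat U_1^n,\hat U_2^n)$ lies in $G_n$ with probability tending to 1. Hence $\mathbb E\,d_k(X_k^n,Y_k^n)\le D_k+o(1)$ for both $k$. Rates above the other corner, $(a_1,\,\sigma-a_1)$, follow by symmetry.

**Time sharing.** Now let $(R_1,R_2)$ satisfy (1). We have
$$a_1=I(X_1;U_1)-I(U_1;U_2)\le\sigma-a_2.$$
By (1), the open interval $(\sigma-R_2,\,R_1)$ is nonempty and meets $[a_1,\,\sigma-a_2]$. Take $r$ in the intersection. Then $(r,\sigma-r)$ lies strictly below $(R_1,R_2)$ in both coordinates, and for some $\lambda\in[0,1]$,
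$$(r,\sigma-r)=\lambda(\sigma-a_2,\,a_2)+(1-\lambda)(a_1,\,\sigma-a_1).$$
Code the first $\lfloor\lambda n\rfloor$ letters at rates slightly above the first corner, and the remaining letters at rates slightly above the second. For large $n$ the combined encoders have rates $R_1$ and $R_2$, and the expected distortions are at most $D_k+o(1)$. ∎

## 5. Local optimality is enough

A *patch* is a modification of the kind used in Step 1: for some $m,v,S,T$, reset $f$ to $m$ on $S$ and $g$ to $v$ on $\{m\}\times T$. Call a code *locally optimal* if no patch increases its success probability.

**Corollary 5.** *Under the hypotheses of Lemma 3, every locally optimal code succeeds with probability at least*
$$\mathbb P\big[(Z,V)\in G,\ p(V|X)\le Kq(V|B)\big]-\frac KL.$$

*Proof.* The patched code succeeds with probability at most $\mathbb P[A]$, so (3) holds without the term $\eta$. Step 2, applied to this one code, gives the bound with $\mathbb P[A]$ in place of $s^*$. ∎

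On finite alphabets there are finitely many codes. Starting from any code and applying improving patches therefore ends at a code that meets the bound, simultaneously for all $p$, $q$ and $K$. We make no claim that this procedure is efficient.

## Appendix. Theorem 1 when $I(X;V)=\infty$

This case lies beyond the proof in [1]. It reduces to the case already proved by quantising $V$. We use two standard facts [18]:

- If $\sigma(V_1)\subseteq\sigma(V_2)\subseteq\cdots$ together generate $\sigma(V)$, then $I(X;V_j\mid B)\uparrow I(X;V\mid B)$.
- By Pinsker's inequality, two laws at relative entropy $\delta$ bits are within $\sqrt\delta$ in total variation.

Since $\mathcal V$ is standard Borel, we may choose such $V_j$ to be finite-valued functions of $V$. As $I(X;V\mid B)<R<\infty$, the chain rule gives
$$\delta_j:=I(X;V\mid V_j,B)=I(X;V\mid B)-I(X;V_j\mid B)\to0.$$

Let $\Theta$ be uniform on $[0,1]$ and independent of $(X,B,V)$. Choose $h_j$ so that $\tilde V=h_j(V_j,B,\Theta)$ has the same conditional law as $V$ given $(V_j,B)$. The relative entropy of the law of $(X,B,V_j,V)$ with respect to that of $(X,B,V_j,\tilde V)$ is $\delta_j$. Therefore
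$$\mathbb E\,d\big(X,\phi(h_j(V_j,B,\Theta),B)\big)\le D+d_{\max}\sqrt{\delta_j}.$$
The same bound holds with $\Theta$ replaced by some constant $\theta_j$.

Now $V_j-X-B$, $I(X;V_j)<\infty$ and $I(X;V_j\mid B)<R$. So the case already proved applies to $V_j$, with reconstruction function $(w,b)\mapsto\phi(h_j(w,b,\theta_j),b)$. If $D_n^*$ is the infimum of the expected distortion over rate-$R$ codes of length $n$, then
$$\limsup_n D_n^*\le D+d_{\max}\sqrt{\delta_j}\qquad\text{for every }j.$$
Let $j\to\infty$ and choose codes within $1/n$ of $D_n^*$. ∎
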